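\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kne}{\mathcal K^n_e}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The even dual Minkowski problem]{An integrable majorant for radial functions and the even dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the Brunn-Minkowski theory, differentiating a geometric functional of convex bodies produces a measure on the unit sphere $\sn$, and a Minkowski problem asks which measures can be produced in this way; see Schneider \cite{S14}. The basic functionals of Lutwak's dual theory \cite{L75} are the dual volumes $\wt V_q(K)$. Their differentials are the {\it dual curvature measures} $\wt C_q(K,\cdot)$, discovered by Huang-Lutwak-Yang-Zhang \cite{HLYZ}. The {\it even dual Minkowski problem} asks which even measures are the $q$-th dual curvature measure of an origin-symmetric convex body in $\rn$.

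\subsection{The existence theorem and its earlier proofs}
A subspace $\xi\subset\rn$ will be called {\it proper} if $0<\dim\xi<n$. For a finite Borel measure $\mu$ on $\sn$, we write $|\mu|=\mu(\sn)$ and $\mu(\xi)=\mu(\sn\cap\xi)$. The main theorem of \cite{HLYZ} is the following.
\smallskip

\noindent
{\bf Existence for the even dual Minkowski problem.}
{\it Let $0<q\le n$, and let $\mu$ be a non-zero finite even Borel measure on $\sn$ such that, for every proper subspace $\xi$,
\begin{equation}\label{old}
\frac{\mu(\xi)}{|\mu|}<
\begin{cases}
1 & \text{if } 0<q<1,\\[2pt]
1-\dfrac{q-1}{q}\,\dfrac{n-\dim\xi}{n-1} & \text{if } 1\le q\le n.
\end{cases}
\end{equation}
Then $\mu=\wt C_q(K,\cdot)$ for some origin-symmetric convex body $K$.}
\smallskip

The case $q=n$ is due to B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ}. For $1<q<n$, hypothesis \eqref{old} was later weakened to the {\it subspace mass inequality}
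\begin{equation}\label{smi}
\frac{\mu(\xi)}{|\mu|}<\min\Big\{\frac{\dim\xi}{q},\,1\Big\}\qquad\text{for every proper subspace }\xi,
\end{equation}
by Zhao \cite{Z18} for integer $q$ and by B\"or\"oczky-Lutwak-Yang-Zhang-Zhao \cite{BLYZZ} in general. In this range \eqref{smi} is also necessary, by B\"or\"oczky-Henk-Pollehn \cite{BHP}. Extensions to weights and to other symmetry groups are due to Li-Liu-Lu \cite{LLL}, Shan \cite{Sh}, and B\"or\"oczky-Mui-Zhang \cite{BMZ}. The last of these papers shows that \eqref{smi} is sufficient for every $q>0$.

The difficulty is to show that a maximizing sequence for a certain functional does not degenerate. The proofs in \cite{HLYZ,Z18,BLYZZ,LLL,BMZ} do this by a common scheme. Each body is replaced by its John ellipsoid. The integral $\int\log h_K\,d\mu$ is bounded below in terms of the semi-axes, using a partition of the sphere and summation by parts. The dual volume is bounded above in terms of the semi-axes, using a barrier body or a direct computation whose outcome depends on the position of $q$ among the integers. Then the exponents in the two bounds are compared. In the recent axiomatic treatment of Liu-Lu-Sun \cite{LLS}, an upper bound in terms of the John semi-axes is one of the hypotheses.

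\subsection{A proof by dominated convergence}
The purpose of this paper is to prove the theorem, under the weaker hypothesis \eqref{smi} and for all $q>0$ at once, without any of these steps. The radial and support functions of an origin-symmetric convex body $K$ obviously satisfy
\begin{equation}\label{basic}
\rho_K(u)\,|u\cdot v|\le h_K(v),\qquad u,v\in\sn.
\end{equation}
Take logarithms and integrate in $v$ against $\lambda=q\mu/|\mu|$, a measure of total mass $q$. The result is
\begin{equation}\label{majorant}
\rho_K(u)^q\exp\Big(-\int_{\sn}\log h_K\,d\lambda\Big)
\le \exp\Big(-\int_{\sn}\log|u\cdot v|\,d\lambda(v)\Big).
\end{equation}
The integral in $u$ of the left side is, up to a constant factor, the functional to be maximized. The right side does not depend on $K$, and a short induction on dimension shows that \eqref{smi} makes it integrable (Lemma \ref{integrable}). Along a degenerating sequence of bodies the left side tends to $0$ almost everywhere. By dominated convergence, such a sequence cannot be maximizing (Lemma \ref{maximizer}).

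The functional, its variational formula and its Euler-Lagrange equation come from \cite{HLYZ}. We prove what is needed about them in Sections \ref{sec-var} and \ref{sec-max}, so that only textbook facts are assumed. For discrete measures, Lemma \ref{integrable} is the known integrability criterion for weighted hyperplane arrangements. See de Borbon-Panov \cite[\S7.2]{dBP}, where the complex version is also proved by induction, and Kosta-Windisch \cite{KW} for real arrangements. The use of Jensen's inequality on a piece of small mass is a standard device of potential theory, as in Brezis-Merle \cite{BM}. What appears to be new is the solution of the maximization problem by means of \eqref{majorant}.

\section{Preliminaries}

\subsection{Convex bodies and Wulff shapes}
The facts on convex bodies recalled here can be found in \cite{S14}. We assume $n\ge2$, except at the start of the induction in Lemma \ref{integrable}. Let $B$ be the unit ball, and let $du$ denote spherical Lebesgue measure, which on $S^0$ is counting measure. For fixed $e\in\sn$ we have polar coordinates
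\begin{equation}\label{polar}
u=e\cos\varphi+w\sin\varphi,\qquad du=(\sin\varphi)^{n-2}\,d\varphi\,dw,
\end{equation}
where $0<\varphi<\pi$ and $w\in\sn\cap e^\perp$.

Let $\kne$ be the class of origin-symmetric compact convex sets in $\rn$ with non-empty interior, with the Hausdorff metric. For $K\in\kne$ and $u,v\in\sn$, put
\[
h_K(v)=\max\{x\cdot v:x\in K\},\qquad \rho_K(u)=\max\{r>0:ru\in K\}.
\]
Inequality \eqref{basic} holds because $\pm\rho_K(u)u\in K$. Convergence in $\kne$ implies uniform convergence of both functions. By the Blaschke selection theorem, a bounded sequence of bodies in $\kne$ that all contain $B$ has a subsequence converging in $\kne$.

The {\it Wulff shape} of a positive even continuous function $h$ on $\sn$ is
\[
[h]=\{x\in\rn: x\cdot v\le h(v)\text{ for all }v\in\sn\}\in\kne.
\]
We have $[h_K]=K$, and directly from the definition,
\begin{equation}\label{wulff}
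h_{[h]}\le h,\qquad \frac1{\rho_{[h]}(u)}=\max_{v\in\sn}\frac{u\cdot v}{h(v)}.
\end{equation}

\subsection{The radial Gauss map and dual curvature measures}
The outer unit normals of $K\in\kne$ at $\rho_K(u)u$ are exactly the unit vectors $v$ that maximize $u\cdot v/h_K(v)$. For each such $v$, the vector $v/h_K(v)$ is a subgradient at $u$ of the norm with unit ball $K$. This norm, being convex and homogeneous, is differentiable at almost every $u\in\sn$. At these points the normal is therefore unique and equals the normalized gradient. It is denoted by $\alpha_K(u)$, and the measurable map $\alpha_K$ is the {\it radial Gauss map}.

For $q>0$, the $q$-th dual volume and the $q$-th dual curvature measure of $K$ are defined by
\[
\wt V_q(K)=\frac1n\int_{\sn}\rho_K^q\,du,\qquad
\wt C_q(K,\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}\rho_K^q\,du,
\]
for Borel $\eta\subset\sn$. The reverse radial Gauss image of $\eta$, used for this definition in \cite{HLYZ}, differs from $\alpha_K^{-1}(\eta)$ by a null set. Thus $\wt C_q(K,\cdot)$ is the image of $\frac1n\rho_K^q\,du$ under $\alpha_K$. It is even, since $\rho_K$ is even and $\alpha_K$ is odd.

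\section{A variational formula for dual volumes}\label{sec-var}

The next lemma is the case of the variational formula of \cite[\S4]{HLYZ} that we need. The proof condenses the one given there, which is the usual argument for differentiating a maximum.

\begin{lemm}\label{variation}
Suppose $K\in\kne$, $q>0$, and $f:\sn\to\mathbb R$ is even and continuous. If $K_t=[h_Ke^{tf}]$, then
\[
\frac{d}{dt}\wt V_q(K_t)\Big|_{t=0}=q\int_{\sn}f\,d\wt C_q(K,\cdot).
\]
\end{lemm}

\begin{proof}
Fix $u$ such that $g(v)=u\cdot v/h_K(v)$ has the unique maximizer $v_0=\alpha_K(u)$, and let $v_t$ be a maximizer of $ge^{-tf}$. Every limit point of $v_t$ as $t\to0$ maximizes $g$, so $v_t\to v_0$. By \eqref{wulff},
\[
g(v_0)e^{-tf(v_0)}\le\frac1{\rho_{K_t}(u)}=g(v_t)e^{-tf(v_t)}\le g(v_0)e^{-tf(v_t)}.
\]
Since $g(v_0)=1/\rho_K(u)$, this says that
\[
e^{tf(v_t)}\le\frac{\rho_{K_t}(u)}{\rho_K(u)}\le e^{tf(v_0)}.
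\]
Hence $(\rho_{K_t}(u)^q-\rho_K(u)^q)/t$ tends to $qf(\alpha_K(u))\rho_K(u)^q$ as $t\to0$, and is bounded uniformly in $u$ and $0<|t|\le1$. Integrating over $u$ gives the formula.
\end{proof}

\section{The maximization problem associated with a measure}\label{sec-max}

Let $q>0$, let $\mu$ be a non-zero finite even Borel measure on $\sn$, and put $\lambda=q\mu/|\mu|$. For $K\in\kne$, define
\[
E(K)=\int_{\sn}\log h_K\,d\lambda,\qquad \Psi(K)=e^{-E(K)}\,\wt V_q(K).
\]
The functional $\Psi$ is positive and continuous. It is invariant under dilations because $|\lambda|=q$. In the notation of \cite[\S5]{HLYZ}, it is a constant multiple of $e^{q\Phi_\mu}$.

\begin{lemm}\label{lagrange}
If $K$ maximizes $\Psi$ on $\kne$ and is dilated so that $\wt V_q(K)=|\mu|$, then $\wt C_q(K,\cdot)=\mu$.
\end{lemm}

\begin{proof}
Let $f$ and $K_t$ be as in Lemma \ref{variation}. By \eqref{wulff} we have $E(K_t)\le E(K)+t\int f\,d\lambda$, and therefore
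\[
e^{-t\int f\,d\lambda}\,\wt V_q(K_t)\le e^{E(K)}\Psi(K_t)\le e^{E(K)}\Psi(K)=\wt V_q(K),
\]
with equality at $t=0$. So the derivative of the left side vanishes at $t=0$. By Lemma \ref{variation}, this means that
\[
q\int_{\sn}f\,d\wt C_q(K,\cdot)=\wt V_q(K)\int_{\sn}f\,d\lambda=q\int_{\sn}f\,d\mu.
\]
Two even measures that agree on all even continuous functions are equal.
\end{proof}

\section{Solving the maximization problem}

\subsection{Integrability of the majorant}
For any finite Borel measure $\lambda$ on $\sn$, define the Borel function $W_\lambda:\sn\to[1,\infty]$ by
\[
W_\lambda(u)=\exp\Big(-\int_{\sn}\log|u\cdot v|\,d\lambda(v)\Big).
\]
Note that $W_{\lambda+\lambda'}=W_\lambda W_{\lambda'}$.

\begin{lemm}\label{small}
If $s\ge1$ and $s|\lambda|<1$, then $W_\lambda\in L^s(\sn)$.
\end{lemm}

\begin{proof}
We may assume that $\lambda\ne0$. Jensen's inequality for the probability measure $\lambda/|\lambda|$ gives
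\[
W_\lambda(u)^s\le\frac1{|\lambda|}\int_{\sn}|u\cdot v|^{-s|\lambda|}\,d\lambda(v).
\]
Integrate in $u$. By \eqref{polar} and $s|\lambda|<1$, the integral $\int_{\sn}|u\cdot v|^{-s|\lambda|}\,du$ is finite and independent of $v$.
\end{proof}

\begin{lemm}\label{integrable}
If $\lambda$ is a finite Borel measure on $\sn$ with $\lambda(\xi)<\dim\xi$ for every proper subspace $\xi$, then $W_\lambda\in L^p(\sn)$ for some $p>1$.
\end{lemm}

\begin{proof}
We use induction on $n$. If $n=1$, then $W_\lambda=1$. Let $n\ge2$ and fix $e\in\sn$. It suffices to find a $p>1$ and an open cap about $e$ on which $W_\lambda^p$ is integrable: finitely many such caps cover $\sn$, and the least of their exponents works for all of them.

Let $\lambda_0$ be the restriction of $\lambda$ to $S^{n-2}=\sn\cap e^\perp$, and let $m=|\lambda_0|$. The induction hypothesis, applied in $e^\perp$, gives $W_{\lambda_0}\in L^r(S^{n-2})$ for some $r>1$. Since $m=\lambda(e^\perp)<n-1$, we may decrease $r$ so that also $rm<n-1$. In the coordinates \eqref{polar} we have $W_{\lambda_0}(u)=(\sin\varphi)^{-m}W_{\lambda_0}(w)$, and hence
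\begin{equation}\label{equator}
\int_{\sn}W_{\lambda_0}^r\,du=\int_0^\pi(\sin\varphi)^{n-2-rm}\,d\varphi\int_{S^{n-2}}W_{\lambda_0}^r\,dw<\infty.
\end{equation}

Choose $p\in(1,r)$ and define $s$ by $1/p=1/r+1/s$. The sets $\{v\in\sn:0<|v\cdot e|<2\delta\}$ decrease to the empty set as $\delta\downarrow0$. So for some $\delta\in(0,1)$, the restriction $\lambda_1$ of $\lambda$ to this set satisfies $s|\lambda_1|<1$, and $W_{\lambda_1}\in L^s(\sn)$ by Lemma \ref{small}.

The remainder $\lambda-\lambda_0-\lambda_1$ is carried by the vectors $v$ with $|v\cdot e|\ge2\delta$. These satisfy $|u\cdot v|\ge\delta$ whenever $|u-e|<\delta$. On the cap $|u-e|<\delta$ we therefore have
\[
W_\lambda\le\delta^{-|\lambda|}\,W_{\lambda_0}W_{\lambda_1},
\]
and the right side is in $L^p$ by \eqref{equator} and H\"older's inequality.
\end{proof}

\subsection{Existence of a maximizer}
We return to the notation of Section \ref{sec-max}. For $\lambda=q\mu/|\mu|$, condition \eqref{smi} says that every proper subspace $\xi$ satisfies
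\begin{equation}\label{two}
\lambda(\xi)<\dim\xi\qquad\text{and}\qquad\lambda(\xi)<|\lambda|.
\end{equation}

\begin{lemm}\label{maximizer}
If $\mu$ satisfies \eqref{smi}, then $\Psi$ attains its supremum on $\kne$.
\end{lemm}

\begin{proof}
Take $K_j\in\kne$ with $\Psi(K_j)\to\sup\Psi\in(0,\infty]$. Dilate $K_j$ so that the minimum of $h_{K_j}$ is $1$, attained at $w_j\in\sn$. Then $B\subset K_j$. If the sequence is bounded, a subsequence converges in $\kne$, and its limit is a maximizer.

Suppose that the sequence is unbounded. After passing to a subsequence, there are $x_j\in K_j$ with $|x_j|\to\infty$ and $x_j/|x_j|\to z$, and also $w_j\to w$. For $v\notin z^\perp$ we have $h_{K_j}(v)\ge|x_j\cdot v|\to\infty$, and by \eqref{two} these $v$ form a set of positive $\lambda$-measure. Since $\log h_{K_j}\ge0$, Fatou's lemma gives $E(K_j)\to\infty$.

On the other hand, \eqref{basic} gives $\rho_{K_j}(u)\,|u\cdot w_j|\le1$, so the sequence $\rho_{K_j}(u)$ is bounded for each $u\notin w^\perp$. Thus
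\[
e^{-E(K_j)}\rho_{K_j}^q\to0\qquad\text{almost everywhere on }\sn.
\]
By \eqref{majorant} these functions are bounded by $W_\lambda$, which is integrable by \eqref{two} and Lemma \ref{integrable}. The dominated convergence theorem yields
\[
\Psi(K_j)=\frac1n\int_{\sn}e^{-E(K_j)}\rho_{K_j}^q\,du\to0,
\]
contradicting $\sup\Psi>0$.
\end{proof}

\subsection{Existence for the even dual Minkowski problem}
Lemmas \ref{lagrange} and \ref{maximizer} together prove the following.

\begin{theo}\label{main}
Suppose $q>0$ and $\mu$ is a non-zero finite even Borel measure on $\sn$ that satisfies \eqref{smi}. Then there is a $K\in\kne$ with $\wt C_q(K,\cdot)=\mu$.
\end{theo}

This contains the theorem of \cite{HLYZ} stated in the Introduction.

\begin{coro}
If $0<q\le n$ and the non-zero finite even Borel measure $\mu$ satisfies \eqref{old}, then there is a $K\in\kne$ with $\wt C_q(K,\cdot)=\mu$.
\end{coro}

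\begin{proof}
For $0<q<1$, conditions \eqref{old} and \eqref{smi} are the same. For $1\le q\le n$ and $k=\dim\xi$, the bound in \eqref{old} is at most $1$, and
\[
1-\frac{q-1}{q}\,\frac{n-k}{n-1}=\frac kq-\frac{(k-1)(n-q)}{q(n-1)}\le\frac kq.
\]
Hence \eqref{old} implies \eqref{smi}.
\end{proof}

The hypothesis of Lemma \ref{integrable} is also necessary for $W_\lambda$ to be integrable. Indeed, if $P_\xi$ is the orthogonal projection onto a proper subspace $\xi$, then $W_\lambda(u)\ge|P_\xi u|^{-\lambda(\xi)}$, and the right side is integrable over $\sn$ only if $\lambda(\xi)<\dim\xi$. So the bound $\dim\xi/q$ in \eqref{smi} is exactly the integrability threshold of the majorant in \eqref{majorant}. In particular, the equality cases for $q=n$, which lie outside \eqref{old} and were settled in \cite{BLYZ}, are not covered by this argument.

\end{document}
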